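\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,scale={0.72,0.74},marginratio={1:1}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\bP}{\mathrm{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\gep}{\varepsilon}

\begin{document}

\title[Trapping of a passive particle]{A short proof of trapping for a passive particle in a one-dimensional diffusive environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A particle slides down a potential that starts as a Brownian motion and is smoothed by the heat equation.
Huveneers and Simenhaus proved that, on the diffusive scale, it follows a distinguished local minimum of the potential, in Skorokhod's $\cM_1$ topology.
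We give a short, self-contained proof, which also covers their result on short times.
A single pathwise inequality, bounding the height that a trajectory can climb, replaces both their multiscale study of the environment and their analysis of the jumps.
\end{abstract}

\maketitle

\section{Introduction}

A diffusive environment in dimension one has a long memory, and the motion of a particle driven by it is hard to predict.
For a potential solving the stochastic heat equation, heuristics and simulations point to displacements of order $t^{3/4}$ at short times and, possibly up to logarithms, $t^{1/2}$ at long times \cite{BP,H}.
Huveneers and Simenhaus \cite{HS} established both regimes for a potential $V$ solving the noiseless heat equation with Brownian initial data.
The main work in \cite{HS} goes into the long time theorem, which identifies the local minimum that traps the particle.
Our purpose is to give a simpler proof of that theorem, including the construction of all the objects in its statement.

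\bigskip
\textbf{Motivation ---}
The only proof that we know of is that of \cite{HS}, and we refer to its arXiv version.
It has three substantial parts.
The first is an exponential estimate on the sign of the velocity field $u=-\partial_xV$, which yields a grid of barriers at all dyadic scales.
This grid controls the particle and the zeros of $u$, both near $t=0$ and at spatial infinity.
The second is a set of bounds on $u$, obtained from Dudley's theorem.
The third is a study of the particle near the continuity times of the limit and, separately, near its jumps.

We replace these three parts by the following observation.
Brownian motion is H\"older continuous, so $\partial_tV$ is integrable in time down to $t=0$.
A particle that moves downhill gains height only through $\partial_tV$.
Hence, however fast it moves, it can climb very little in a short time.
The same holds for a curve of zeros of $u$.
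Such paths cannot escape to infinity, since a Brownian path has high peaks.
They cannot leave the origin at once, since a Brownian path is positive at points arbitrarily close to $0$ on both sides.
And they cannot go back and forth quickly, since a round trip includes a climb.
The last property is precisely the oscillation bound required for $\cM_1$ convergence.

Several ingredients are borrowed.
From \cite{HS} we keep the reduction by scaling, the fixed point and comparison arguments of Section~\ref{sec:short}, the treatment of degenerate zeros, the argument that no curve of zeros starts at the origin, and the use of a shifted curve of zeros as a barrier.
That the heat equation creates no zeros is classical, see \cite{An}.
The energy identity \eqref{eq:energy} is a standard tool for singular limits of gradient flows.
In particular, Agostiniani and Rossi \cite{AR} use it to obtain compactness and convergence to curves of critical points; see also \cite{Za} for an earlier, geometric approach.
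The results of \cite{AR} require an energy that is coercive and $C^1$ up to the initial time.
Neither condition holds here, and we do not invoke them.
Beyond textbook facts on Brownian motion and differential equations, we only use Skorokhod's criterion for $\cM_1$ convergence, recalled below.

\bigskip
\textbf{Organization of this paper ---}
Section~\ref{sec:results} contains the definitions and the statements.
The bound on climbing and its three consequences are derived in Section~\ref{sec:environment}.
Section~\ref{sec:short} constructs the particle and deals with short times, Section~\ref{sec:zeros} constructs the limit process, and Section~\ref{sec:long} proves the long time theorem.

\section{Definitions and results}\label{sec:results}

Let $B$ be a two-sided Brownian motion with $B(0)=0$, and let $P_t(x)=(4\pi t)^{-1/2}\mathrm e^{-x^2/4t}$.
Set $V(0,\cdot)=B$ and, for $t>0$,
$$
V(t,x)=\int_\R P_t(x-y)B(y)\,\dd y,\qquad
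u(t,x)=-\partial_xV(t,x)=-\int_\R P_t(x-y)\,\dd B(y).
$$
Almost surely $B$ grows at most linearly.
Thus $V$ is continuous on $\R_+\times\R$, and for $t>0$ both $V$ and $u$ are analytic solutions of the heat equation $\partial_t f=\partial_{xx}f$.
It is useful to let the particle have an arbitrary mobility $\lambda$.

\begin{proposition}\label{pro:X}
Almost surely, for every $\lambda>0$, there is a unique function $Y^\lambda$, continuous on $\R_+$ and smooth on $]0,\infty[$, such that
$$
Y^\lambda_0=0,\qquad \partial_tY^\lambda_t=\lambda\,u(t,Y^\lambda_t)\quad\text{for } t>0 .
$$
\end{proposition}

The passive particle is $X=Y^1$. Its short time behavior is as follows.

\begin{theorem}[\cite{HS}]\label{the:short}
As $T\to0$, the process $(T^{-3/4}X_{\theta T})_{\theta\ge0}$ converges in law to $(\int_0^\theta u(s,0)\,\dd s)_{\theta\ge0}$, for the topology of locally uniform convergence.
\end{theorem}

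For long times we need the zeros of $u$.
A zero is \emph{stable}, \emph{unstable} or \emph{neutral} according to whether $\partial_xu$ is negative, positive or zero there.
Stable and unstable zeros are called \emph{simple}.

\begin{lemma}\label{lem:r}
Almost surely, for every $t>0$ and every simple zero $x$ of $u(t,\cdot)$, there is a unique continuous function $r=r_{(t,x)}:[0,t]\to\R$ with $r(t)=x$ and $u(s,r(s))=0$ for $0<s\le t$.
It is smooth on $]0,t]$, where it consists of zeros of the same type as $x$.
\end{lemma}

We call $r_{(t,x)}(0)$ the \emph{root} of the zero $x$.

\begin{proposition}\label{pro:Z}
Almost surely, for every $t>0$, the function $u(t,\cdot)$ has a largest simple zero $L_t$ with negative root and a smallest simple zero $R_t$ with positive root.
Exactly one of them is stable.
Denote it by $Z_t$, and set $Z_0=0$.
Then $Z$ is right-continuous on $]0,\infty[$, and $(T^{-1/2}Z_{\theta T})_{\theta\ge0}$ has the law of $Z$ for every $T>0$.
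\end{proposition}

Let $d_H$ be the $\cM_1$ distance between c\`adl\`ag functions on $[0,H]$.
It is the infimum of the uniform distance between order-preserving continuous parametrizations of their graphs, the jumps being filled in by vertical segments.
The $\cM_1$ topology on $\R_+$ is given by the distance $d=\int_0^\infty \mathrm e^{-H}(d_H\wedge1)\,\dd H$, see \cite[Chapter 12]{W}.
Here is the main theorem.

\begin{theorem}[\cite{HS}]\label{the:long}
Almost surely, $Z$ is c\`adl\`ag on $\R_+$.
Let $\tilde X^T_\theta=T^{-1/2}X_{\theta T}$ and $\tilde Z^T_\theta=T^{-1/2}Z_{\theta T}$.
For every $H>0$,
\begin{equation}\label{eq:main}
d_H(\tilde X^T,\tilde Z^T)\;\longrightarrow\;0\qquad\text{in probability as }T\to\infty .
\end{equation}
The same holds for $d$. In particular, $\tilde X^T$ converges in law to $Z$ in the $\cM_1$ topology.
\end{theorem}

\begin{remark}
In \cite{HS}, \eqref{eq:main} is displayed as the convergence of $\tilde X^T-\tilde Z^T$ to $0$.
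The proof given there establishes \eqref{eq:main}, and the display has to be read in this sense, see Remark~\ref{rem:jumps}.
That paper also estimates the density and the tails of $Z_1$.
These estimates are not part of the two theorems, and we do not reprove them.
\end{remark}

For a real function $f$ on an interval $I$, let
$$
w_I(f,\delta)=\sup\big\{\operatorname{dist}\big(f(t_2),[f(t_1),f(t_3)]\big)\;:\;t_1<t_2<t_3\text{ in }I,\ t_3-t_1<\delta\big\},
$$
where $[p,q]$ is the segment joining $p$ and $q$, in either order.
Skorokhod's criterion \cite[Theorem 12.5.1]{W} states that, for c\`adl\`ag functions $f_n$ and $f$, one has $d_H(f_n,f)\to0$ if and only if
\begin{equation}\label{eq:criterion}
\begin{gathered}
f_n\to f\text{ pointwise on a dense subset of $[0,H]$ containing $0$ and $H$,}\\
\text{and}\quad\lim_{\delta\to0}\limsup_{n\to\infty}w_{[0,H]}(f_n,\delta)=0 .
\end{gathered}
\end{equation}
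We will also use the following elementary fact:
\begin{equation}\label{eq:limits}
\text{if $f$ is bounded and $\lim_{\delta\to0}w_I(f,\delta)=0$, then $f$ has one-sided limits on $\overline I$.}
\end{equation}
Indeed, if the lower and upper limits differed on one side of a point, we could take $t_1<t_2<t_3$ arbitrarily close to it, with $f(t_1)$ and $f(t_3)$ near the lower limit and $f(t_2)$ near the upper one.

\section{Description of the environment}\label{sec:environment}

We first list the properties of $V$ that we need, and then derive the bound on climbing.
The letter $C$ denotes a finite constant that may change from line to line.
It may depend on the realization of $B$ and on a time horizon $H$, but on nothing else.

\bigskip
\textbf{Symmetries.}
The law of $u$ is invariant under space translations. Moreover, for $T>0$,
\begin{equation}\label{eq:scaling}
u_T(t,x):=T^{1/4}u(Tt,T^{1/2}x)\quad\text{has the law of }u,
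\end{equation}
because $u_T$ is the field built from the Brownian motion $T^{-1/4}B(T^{1/2}\,\cdot)$.

\bigskip
\textbf{Almost sure properties.}

\begin{lemma}\label{lem:env}
The following statements hold almost surely.
\begin{enumerate}
\item For every $H>0$ there is $C$ such that, for $0<t\le H$ and $x\in\R$,
\begin{equation}\label{eq:bounds}
\begin{aligned}
|u(t,x)|&\le C(1+|x|)^{1/3}\,t^{-1/3},\\
|\partial_tV(t,x)|=|\partial_xu(t,x)|&\le C(1+|x|)^{1/3}\,t^{-5/6}.
\end{aligned}
\end{equation}
\item For every $t\ge0$, the function $V(t,\cdot)$ is constant on no interval, and the ratio $V(t,x)/(1+|x|)^{1/3}$ is unbounded above and below on every half-line.
\item If $(t,x)$ is a neutral zero, then $u(t,\cdot)$ does not change sign at $x$, and $u$ has no zero in $]t,t+\eta[\,\times\,]x-\eta,x+\eta[$ for some $\eta>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $h_k$ be the H\"older constant of exponent $1/3$ of $B$ on $[k,k+1]$, $k\in\Z$.
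These variables have the same law and a finite third moment, so $h_k\le C(1+|k|)^{1/3}$ by the Borel--Cantelli lemma.
Cutting the segment $[x,x-z]$ at the integers gives
$$
|B(x-z)-B(x)|\le C(1+|x|)^{1/3}|z|^{1/3}(1+z^2).
$$
For $j=1,2$ we have $\partial_x^jV(t,x)=\int P_t^{(j)}(z)\,(B(x-z)-B(x))\,\dd z$, and $\int|P_t^{(j)}(z)||z|^p\,\dd z$ is a constant multiple of $t^{(p-j)/2}$.
This proves \eqref{eq:bounds}.

(2) A Brownian path is constant on no interval, and the unboundedness at $t=0$ follows from the law of the iterated logarithm.
It extends to $t>0$, since $|V(t,x)-B(x)|\le C(1+|x|)^{1/3}$ by \eqref{eq:bounds}.
Then $V(t,\cdot)$ is analytic and not constant, hence constant on no interval.

(3) We first check that $\varphi=(u,\partial_xu,\partial_{xx}u)$ never vanishes.
Let $K\subset\,]0,\infty[\,\times\R$ be a compact rectangle.
The covariance of the Gaussian vector $\varphi(t,x)$ is the Gram matrix of the linearly independent functions $P_t,P_t',P_t''$, so its density is bounded uniformly on $K$.
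Fix an $\gep$-net of $K$ with $O(\gep^{-2})$ points.
If $\varphi$ is $M$-Lipschitz on $K$ and vanishes there, then $|\varphi|\le M\gep$ at a point of the net.
This has probability $O(M^3\gep)$.
Let $\gep\to0$, and take a countable union over $M$ and $K$.

At a neutral zero $(t,x)$ we thus have $\partial_tu=\partial_{xx}u\ne0$.
Say that this quantity is positive, and hence positive nearby.
For $y\ne x$ close to $x$, we get $u(t,y)>0$.
For $(s,y)$ close to $(t,x)$ with $s>t$, we get $u(s,y)>u(t,y)\ge0$.
\end{proof}

From now on we work on the event where Lemma~\ref{lem:env} holds and where $B$ takes positive values arbitrarily close to $0$ on both sides. This event has probability one.

\bigskip
\textbf{Downhill paths.}
Let $\gamma$ be a continuous function on an interval $I\subset\R_+$, of class $C^1$ in its interior.
We say that $\gamma$ is \emph{downhill} if $u(t,\gamma_t)\,\dot\gamma_t\ge0$ in the interior of $I$, and \emph{critical} if $u(t,\gamma_t)=0$ there.
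Critical paths are downhill, and so are the paths $Y^\lambda$.
For a downhill path and $s<t$ in $I$, the chain rule gives the energy identity
\begin{equation}\label{eq:energy}
V(t,\gamma_t)-V(s,\gamma_s)+\int_s^tu(\sigma,\gamma_\sigma)\,\dot\gamma_\sigma\,\dd\sigma=\int_s^t\partial_tV(\sigma,\gamma_\sigma)\,\dd\sigma .
\end{equation}
It remains valid at the endpoints of $I$, including $s=0$, by \eqref{eq:bounds} and the continuity of $V$.

\begin{lemma}\label{lem:climb}
For every $H>0$ there is $C$ with the following property.
Let $0\le s<t\le H$.
If a downhill path visits $x$ and later $y$, both at times in $[s,t]$, then
\begin{equation}\label{eq:climb}
V(s,y)-V(s,x)\le C\,(1+|x|+|y|)^{1/3}\,(t-s)^{1/6}.
\end{equation}
For a critical path, this holds whatever the order of the two visits.
\end{lemma}

\begin{proof}
Choose times $s'\le t'$ in $[s,t]$ such that $\gamma_{s'}=x$, $\gamma_{t'}=y$, and $\gamma$ stays in the segment $[x,y]$ in between.
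Let $m(\sigma)$ be the maximum of $|\partial_tV(\sigma,\cdot)|$ on this segment.
The left-hand side of \eqref{eq:climb} equals
$$
\big(V(s,y)-V(t',y)\big)+\big(V(t',y)-V(s',x)\big)+\big(V(s',x)-V(s,x)\big).
$$
Each term is at most $\int_s^tm$, the middle one by \eqref{eq:energy}.
We conclude by \eqref{eq:bounds} and $t^{1/6}-s^{1/6}\le(t-s)^{1/6}$.
For a critical path, the first integral in \eqref{eq:energy} vanishes, so each term is at most $\int_s^t m$ in absolute value.
\end{proof}

\begin{lemma}\label{lem:paths}
Fix $H>0$. The following bounds hold uniformly over all downhill paths $\gamma$ defined on intervals $I\subset[0,H]$.
\begin{enumerate}
\item For every $x\in\R$ there is $N$ such that $|\gamma|\le N$ after any visit to $x$. A critical path that visits $x$ satisfies $|\gamma|\le N$ on all of $I$.
\item For every $\gep>0$ there is $\tau>0$ such that, if $\gamma_0=0$, then $|\gamma_t|\le\gep$ for $t\le\tau$.
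\item For all $N,\gep>0$ there is $\delta>0$ such that, if $|\gamma|\le N$ on $I$, then $w_I(\gamma,\delta)\le\gep$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{lem:env}(2), there are points $y_-<x<y_+$ for which \eqref{eq:climb} fails with $s=0$ and $t=H$.
The path cannot visit them after $x$, nor before $x$ if it is critical.

(2) Choose $-\gep<y_-<0<y_+<\gep$ with $B(y_\pm)>0$.
For $\tau$ small, \eqref{eq:climb} fails with $x=0$, $y=y_\pm$, $s=0$ and $t=\tau$.
So the path does not reach $y_\pm$ by time $\tau$.

(3) The oscillation of $V(t,\cdot)$ on $[z,z+\gep]$ is a continuous function of $(t,z)$, and it is positive by Lemma~\ref{lem:env}(2).
Let $\kappa>0$ be its minimum over $[0,H]\times[-N,N]$.
Suppose that $w_I(\gamma,\delta)>\gep$, and let $t_1<t_2<t_3$ witness this.
Then $\gamma$ crosses some closed interval $J\subset[-N,N]$ of length $\gep$ during $[t_1,t_2]$, and crosses it back during $[t_2,t_3]$.
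The first crossing visits a point where $V(t_1,\cdot)$ is minimal on $J$, and the second a point where it is maximal.
By \eqref{eq:climb}, $\kappa\le C(1+2N)^{1/3}\delta^{1/6}$, which is false for $\delta$ small.
\end{proof}

\section{Proof of Proposition~\ref{pro:X} and Theorem~\ref{the:short}}\label{sec:short}

\begin{proof}[Proof of Proposition~\ref{pro:X}]
Both bounds in \eqref{eq:bounds} are integrable at $t=0$.
Hence, for all $\tau$ small enough, the map $f\mapsto\lambda\int_0^{\,\cdot}u(s,f_s)\,\dd s$ is a contraction of $C([0,\tau],[-1,1])$.
This gives existence and uniqueness near $t=0$.
For positive times, $u$ is smooth and grows sublinearly in $x$ by \eqref{eq:bounds}, so the solution extends uniquely to $\R_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:short}]
For small $t$ we have $|X_t|\le1$. The first bound in \eqref{eq:bounds} then gives $|X_t|\le Ct^{2/3}$, and the second one gives
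$$
\Big|X_t-\int_0^tu(s,0)\,\dd s\Big|\le C\int_0^ts^{-5/6}s^{2/3}\,\dd s\le Ct^{5/6}.
$$
Since $5/6>3/4$, the difference between $T^{-3/4}X_{\theta T}$ and
$$
T^{-3/4}\int_0^{\theta T}u(s,0)\,\dd s=\int_0^\theta u_T(s,0)\,\dd s
$$
tends to $0$ almost surely as $T\to0$, locally uniformly in $\theta$. We conclude by \eqref{eq:scaling}.
\end{proof}

\section{Proof of Lemma~\ref{lem:r} and Proposition~\ref{pro:Z}}\label{sec:zeros}

By the implicit function theorem, the zeros of $u$ near a simple zero form the graph of a smooth function of time.
Consider two continuous curves of zeros on the same subinterval of $]0,\infty[$, one of which consists of simple zeros.
The set of times where they meet is closed and open. Therefore
\begin{equation}\label{eq:unique}
\text{two such curves either coincide or never meet.}
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:r}]
Let $]s_0,t]$ be the maximal interval on which $x$ can be continued backward into a smooth curve $r$ of simple zeros.
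The sign of $\partial_xu$ is constant along $r$.
Since $r$ is a critical path, it is bounded by Lemma~\ref{lem:paths}(1).
It then has a limit $y$ at $s_0$, by Lemma~\ref{lem:paths}(3) and \eqref{eq:limits}.
If $s_0>0$, then $(s_0,y)$ is a zero of $u$, and it is not neutral by Lemma~\ref{lem:env}(3).
So $r$ can be continued further, a contradiction.
Thus $s_0=0$, and we set $r(0)=y$. Uniqueness follows from \eqref{eq:unique}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:Z}]
We proceed in four steps.

\medskip
1. \emph{Almost surely, $0$ is not a root.}
For $t>0$, the zeros of $u(t,\cdot)$ form a locally finite set, by analyticity.
Every root is the root of a simple zero at a rational time, so the set $S$ of all roots is countable.
By Fubini's theorem, $\int\bP(y\in S)\,\dd y=0$.
By translation invariance, $\bP(y\in S)$ does not depend on $y$. Hence $\bP(0\in S)=0$, and we assume from now on that $0\notin S$.

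\medskip
2. \emph{Definition of $Z$.}
Let $t>0$.
By Lemma~\ref{lem:env}(2) and (3), $u(t,\cdot)$ changes sign on every half-line, and it does so exactly at its simple zeros.
These zeros thus form a sequence that is unbounded in both directions, and they are alternately stable and unstable.
By \eqref{eq:unique}, their roots are non-decreasing along this sequence.
If $|x|$ is large, then $r_{(t,x)}$ does not visit $0$, by Lemma~\ref{lem:paths}(1), so the root of $x$ has the sign of $x$.
It follows that $L_t$ and $R_t$ exist and are consecutive simple zeros. In particular, exactly one of them is stable.

Let $a_t<Z_t<b_t$ be the two simple zeros adjacent to $Z_t$. They are unstable, and we call $]a_t,b_t[$ the \emph{valley} at time $t$.
By construction,
\begin{equation}\label{eq:valley}
r_{(t,a_t)}(0)<0<r_{(t,b_t)}(0).
\end{equation}
Conversely, if the two simple zeros adjacent to a stable zero have roots of opposite signs, then this stable zero is $L_t$ or $R_t$, and so it is $Z_t$.

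\medskip
3. \emph{Right-continuity.}
Continue $a_t$, $Z_t$ and $b_t$ slightly forward in time into three smooth curves of simple zeros.
Each point of $\{t\}\times[a_t,b_t]$ has a neighborhood in which all zeros at times $s>t$ lie on these curves.
This is clear at the three simple zeros and at points where $u\ne0$, and it follows from Lemma~\ref{lem:env}(3) at neutral zeros.
By compactness there is $\eta_t>0$ such that, for $s\in\,]t,t+\eta_t[$, no other zero lies between the outer curves.
Types and roots are constant along the curves, so by step~2 their positions at time $s$ are $a_s$, $Z_s$ and $b_s$.
Hence $Z$ is right-continuous at $t$.

We record a by-product. Call a time exceptional if its valley contains more than one zero.
No interval $]t,t+\eta_t[$ contains an exceptional time, so the intervals attached to exceptional times $t$ are disjoint. Therefore
\begin{equation}\label{eq:only}
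\text{for all but countably many $t>0$, the only zero of $u(t,\cdot)$ in $]a_t,b_t[$ is $Z_t$.}
\end{equation}

\medskip
4. \emph{Scaling.}
The map $(t,x)\mapsto(Tt,T^{1/2}x)$ sends the curves of zeros of $u_T$ to those of $u$.
It preserves their types, their order and the signs of their roots.
So $\tilde Z^T$ is the process $Z$ built from $u_T$, and it has the law of $Z$ by \eqref{eq:scaling}.
\end{proof}

\section{Proof of Theorem~\ref{the:long}}\label{sec:long}

Rescaling will turn a long time into a large mobility.
We show first that a particle with large mobility lies in the valley, and then that it lies at its bottom.

\begin{lemma}\label{lem:trap}
Almost surely, for every $t>0$ there is $\gep>0$ such that $a_t+\gep\le Y^\lambda_t\le b_t-\gep$ for all $\lambda$ large enough.
\end{lemma}

\begin{proof}
We prove the lower bound, the upper one being symmetric.
Let $r=r_{(t,a_t)}$, so that $r(0)<0$ by \eqref{eq:valley}.
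By Lemma~\ref{lem:paths}(2) and the continuity of $r$, there is $\tau\in\,]0,t[$ such that $\inf_\lambda Y^\lambda_\tau>r(\tau)$.
On $[\tau,t]$, the curve $r$ is smooth and $\partial_xu>0$ along it.
By compactness, we can thus choose $\gep>0$ so small that
$$
\inf_\lambda Y^\lambda_\tau>r(\tau)+\gep\qquad\text{and}\qquad c:=\min_{s\in[\tau,t]}u(s,r(s)+\gep)>0 .
$$
Suppose that $\lambda c>\max_{[\tau,t]}|\dot r|$.
On $[\tau,t]$, the function $Y^\lambda-r$ starts above $\gep$ and has a positive derivative whenever it equals $\gep$.
So it stays above $\gep$.
\end{proof}

\begin{lemma}\label{lem:conv}
Almost surely, $Z$ is c\`adl\`ag on $\R_+$, and $d_H(Y^\lambda,Z)\to0$ as $\lambda\to\infty$ for every $H>0$ at which $Z$ is continuous.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:paths}, for every $H>0$,
\begin{equation}\label{eq:uniform}
\sup_\lambda\,\sup_{t\le H}|Y^\lambda_t|<\infty,\qquad
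\lim_{t\to0}\,\sup_\lambda|Y^\lambda_t|=0,\qquad
\lim_{\delta\to0}\,\sup_\lambda w_{[0,H]}(Y^\lambda,\delta)=0 .
\end{equation}
The first of these bounds, together with \eqref{eq:energy} and \eqref{eq:bounds}, gives
\begin{equation}\label{eq:dissipation}
\lambda\int_0^Hu(t,Y^\lambda_t)^2\,\dd t=\int_0^H\partial_tV(t,Y^\lambda_t)\,\dd t-V(H,Y^\lambda_H)\le C .
\end{equation}
It is enough to prove the convergence along sequences $(\lambda_n)$ with $\sum_n1/\lambda_n<\infty$, since every sequence tending to infinity has such a subsequence.
For such a sequence, summing \eqref{eq:dissipation} divided by $\lambda_n$ shows that $u(t,Y^{\lambda_n}_t)\to0$ for almost every $t>0$.
For these $t$, by Lemma~\ref{lem:trap}, every limit point of the bounded sequence $(Y^{\lambda_n}_t)$ is a zero of $u(t,\cdot)$ in $]a_t,b_t[$.
By \eqref{eq:only}, the set
$$
D=\{t\ge0\;:\;Y^{\lambda_n}_t\to Z_t\}
$$
therefore has full measure in $\R_+$. It is dense and it contains $0$.

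Since $Z$ is right-continuous on $]0,\infty[$ and $H$ is arbitrary, the three bounds \eqref{eq:uniform} pass to $Z$: approximate each positive time from the right by times in $D$.
The second bound shows that $Z$ is continuous at $0$.
The other two show that $Z$ has left limits, by \eqref{eq:limits}. So $Z$ is c\`adl\`ag.

Finally, let $Z$ be continuous at $H$, and let $\gep>0$.
Take $s<H<t$ in $D$, close enough to $H$.
Then $Z_s$ and $Z_t$ are within $\gep$ of $Z_H$.
Moreover, by \eqref{eq:uniform} on $[0,H+1]$, the point $Y^{\lambda_n}_H$ is within $\gep$ of $[Y^{\lambda_n}_s,Y^{\lambda_n}_t]$ for all $n$.
Hence $\limsup_n|Y^{\lambda_n}_H-Z_H|\le2\gep$, and so $H\in D$.
All the conditions in \eqref{eq:criterion} are now met.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:long}]
By scaling, the probability that $Z$ jumps at time $H$ does not depend on $H>0$.
A c\`adl\`ag path has countably many jumps, so this probability is zero by Fubini's theorem.
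Thus, for each $H>0$, Lemma~\ref{lem:conv} shows that $d_H(Y^\lambda,Z)\to0$ almost surely.

We have $\tilde X^T_0=0$ and $\partial_\theta\tilde X^T_\theta=T^{1/4}u_T(\theta,\tilde X^T_\theta)$.
By the uniqueness in Proposition~\ref{pro:X} and step~4 in Section~\ref{sec:zeros}, $(\tilde X^T,\tilde Z^T)$ is the pair $(Y^{T^{1/4}},Z)$ built from the field $u_T$.
By \eqref{eq:scaling}, it has the law of $(Y^{T^{1/4}},Z)$, and \eqref{eq:main} follows.
The statement for $d$ follows by dominated convergence, and the convergence in law holds because $\tilde Z^T$ has the law of $Z$.
\end{proof}

\begin{remark}\label{rem:jumps}
The proof used no description of the jumps of $Z$, but the one given in \cite{HS} is easily recovered.
For $s<t$, \eqref{eq:valley} places $Z_s$ between $r_{(t,a_t)}(s)$ and $r_{(t,b_t)}(s)$.
So $Z_{t-}$ is a zero in $[a_t,b_t]$ at which $\partial_xu\le0$, and it differs from $Z_t$ exactly when it is neutral.
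Neutral zeros are isolated in $]0,\infty[\,\times\R$, since the Jacobian determinant of $(u,\partial_xu)$ equals $(\partial_{xx}u)^2\neq0$ there.
Hence $Z$ has finitely many jumps in each compact subset of $]0,\infty[$, and it is smooth between them.

Moreover, almost surely $Z$ has a jump in $]0,H]$.
Otherwise it would coincide with $r_{(H,Z_H)}$ on $[0,H]$, and $0$ would be a root.
Now $d_H(\tilde X^T-\tilde Z^T,0)=\sup_{[0,H]}|\tilde X^T-\tilde Z^T|$ is at least half the largest jump of $\tilde Z^T$ in $[0,H]$, whose law does not depend on $T$.
This is why \eqref{eq:main} concerns the distance between the two paths, and not their difference.
\end{remark}

\begin{thebibliography}{9}

\bibitem{AR}
V.~Agostiniani and R.~Rossi,
\emph{Singular vanishing-viscosity limits of gradient flows: the finite-dimensional case},
J. Differential Equations \textbf{263} (2017), 7815--7855; arXiv:1611.08105.

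\bibitem{An}
S.~Angenent,
\emph{The zero set of a solution of a parabolic equation},
J. Reine Angew. Math. \textbf{390} (1988), 79--96.

\bibitem{BP}
T.~Bohr and A.~Pikovsky,
\emph{Anomalous diffusion in the Kuramoto--Sivashinsky equation},
Phys. Rev. Lett. \textbf{70} (1993), 2892--2895.

\bibitem{H}
F.~Huveneers,
\emph{Response to a small external force and fluctuations of a passive particle in a one-dimensional diffusive environment},
Phys. Rev. E \textbf{97} (2018), 042116.

\bibitem{HS}
F.~Huveneers and F.~Simenhaus,
\emph{Evolution of a passive particle in a one-dimensional diffusive environment},
Electron. J. Probab. \textbf{28} (2023), no.~10, 1--31; arXiv:2012.08394.

\bibitem{W}
W.~Whitt,
\emph{Stochastic-Process Limits},
Springer, New York, 2002.

\bibitem{Za}
C.~Zanini,
\emph{Singular perturbations of finite dimensional gradient flows},
Discrete Contin. Dyn. Syst. \textbf{18} (2007), 657--675.

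\end{thebibliography}

\end{document}
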